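\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bS}{\overleftarrow{S}}
\newcommand{\fS}{\overrightarrow{S}}
\newcommand{\bR}{\overleftarrow{R}}
\newcommand{\fR}{\overrightarrow{R}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cc}{\mathsf c}
\newcommand{\ph}{\varphi}
\newcommand{\del}{\partial}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\begin{document}

\title{Pairwise wave interactions in Bethe--Weyl gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study all pairwise interactions of shocks, contacts and rarefactions, of arbitrary strength, in one-dimensional flow of a gas whose equation of state is subject only to the conditions of Bethe and Weyl. For polytropic gases the outcomes were classified by Chen, Endres and Jenssen. We show that their laws for the types of the transmitted waves, and for the orientation of the contact in overtaking and shock--contact interactions, hold in every Bethe--Weyl gas. The other sign laws can fail, and we replace them by criteria on the equation of state. For a class of gases that includes ideal gases with nondecreasing specific heat, overtaking shocks always reflect a rarefaction if and only if the fundamental derivative is at least twice the Gr\"uneisen coefficient. This is the sharp form of von Neumann's condition $\gamma\le\frac53$. We also answer the questions on transition curves that were left open in the polytropic case.
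\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider two elementary waves that meet in one-dimensional flow of a compressible gas with a general equation of state. The states $U_l$ and $U_r$ on the far sides of the two waves define a Riemann problem. We ask for the types of the backward and forward waves in its solution, for the orientation of the contact between them, and whether a vacuum opens. No smallness is assumed.

\begin{remark}
This is the notion of interaction used in the Glimm scheme and in \cite{cej}. It gives the exact flow when both incoming waves are discontinuities. We do not study the passage of a wave through the interior of a rarefaction fan.
\end{remark}

For ideal polytropic gases the subject has a long history. Von Neumann \cite{vn} found that one shock overtaking another reflects a rarefaction whenever the adiabatic constant satisfies $\gamma\le\frac53$; a proof is also given in \cite{cr}. Several further cases are treated by Courant and Friedrichs \cite{cf}, and all ten by Chang and Hsiao \cite{ch}. Chen, Endres and Jenssen \cite{cej} completed the classification by delimiting the region of incoming strengths that produces each outcome. Their proofs rest on the explicit polytropic wave curves and on scale invariance.

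For general equations of state, the theory of a single shock is due to Bethe \cite{be} and Weyl \cite{we}, and the Riemann problem was analyzed by Smith \cite{sm} and by Menikoff and Plohr \cite{mp}. The reflection of an infinitesimal sound wave from a shock is also classical; see \cite{ll}. For interactions of finite strength, the closest result known to us is the triple-shock entropy theorem of Henderson and Menikoff \cite{hm}: two successive shocks produce less entropy than a single shock to the same pressure. They deduce that a head-on collision of shocks produces two shocks. Both facts reappear below, and we claim no novelty for them.

Our objective is to find out which parts of the classification in \cite{cej} follow from the Bethe--Weyl conditions alone, and what governs the remaining parts. The answer is as follows.
\begin{itemize}
\item In every Bethe--Weyl gas, transmitted waves keep their type in head-on interactions and in interactions with a contact. A shock never reverses a contact. The contact created in an overtaking interaction has the same orientation as in a polytropic gas. We also give exact conditions for vacuum in all cases.
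\item The laws for the contact in head-on interactions, and for the wave reflected from a contact, fail already for some ideal gases. We give necessary and sufficient criteria in their place.
\item The wave reflected when one shock overtakes another is decided by a single inequality, \eqref{crit}, valid in every Bethe--Weyl gas. Under a monotonicity assumption it yields that von Neumann's conclusion holds, for all strengths, exactly when $\cG\ge2\Gamma$. Here $\cG$ is the fundamental derivative and $\Gamma$ the Gr\"uneisen coefficient.
\end{itemize}
For instance, von Neumann's conclusion holds for a diatomic gas with a vibrational mode. It fails for some ideal gases with $\gamma(T)<\frac53$ at every temperature. Finally we return to polytropic gases and settle the questions in Remarks 5.2 and 7.2 of \cite{cej} (we use the numbering of the arXiv version). One transition curve has a unique minimum, as the plots in \cite{cej} suggested. Another is not always decreasing, contrary to what they suggested.

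The classification for a general gas is less explicit than the polytropic one in two places. The criterion for the contact in a collision of shocks involves the outgoing shock speeds. When a rarefaction overtakes a shock, we do not determine the global shape of the set on which the reflected wave vanishes.

Section \ref{setup} introduces the gases and their wave curves, and Section \ref{results} states the results. Sections \ref{pI}--\ref{pIII} treat the three groups of interactions. Section \ref{pvn} contains the extension of von Neumann's theorem and the examples, and Section \ref{ppoly} deals with the polytropic transition curves. The auxiliary lemmas used throughout are proved in Section \ref{aux}.

\section{The Euler system, wave curves, and Riemann problems}\label{setup}

\subsection{The Euler system for a Bethe--Weyl gas}
In a Lagrangian frame the specific volume $\tau$, velocity $u$, pressure $p$ and internal energy $e$ satisfy
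\[
\tau_t-u_x=0,\qquad u_t+p_x=0,\qquad (e+\tfrac12u^2)_t+(up)_x=0 .
\]
We describe a thermodynamic state by its pressure and entropy, $U=(p,s)\in(0,\infty)\times\mathbb R$. Subscripts $p$ and $s$ denote partial derivatives in these variables. The gas is given by a smooth enthalpy $w(p,s)=e+p\tau$, with $\tau=w_p>0$ and temperature $T=w_s>0$. We call it a \emph{Bethe--Weyl gas} if
\begin{itemize}
\item[(B1)] $\tau_p<0<\tau_{pp}$;
\item[(B2)] $\tau_s>0$;
\item[(B3)] $k:=(\del e/\del\tau)|_{p}=T/\tau_s-p\ge0$;
\item[(B4)] $\tau\to\infty$ as $s\to\infty$ for fixed $p$, and $e\to\infty$ as $p\to\infty$ for fixed $s$.
\end{itemize}
Condition (B1) is hyperbolicity together with convexity of the isentropes, and (B2) is Weyl's condition. Condition (B3) is Bethe's third condition, in the weak form $(\del p/\del\tau)|_e\le0$. The growth conditions (B4) make the wave curves global.

We write
\[
Z=(-\tau_p)^{-1/2},\qquad \sigma=\frac1Z,\qquad K=k+p=\frac{T}{\tau_s}=\frac{\del w}{\del\tau}\Big|_p .
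\]
Thus $Z$ is the Lagrangian sound speed, and $Z_p>0$. For states $U,U'$ with the same pressure $p$, let $\bar K(U,U')\ge p$ be the mean of $K$ with respect to $\tau$ along the isobar between them, so that
\[
w(U')-w(U)=\bar K(U,U')\,\big(\tau(U')-\tau(U)\big).
\]
Differentiating $\tau_s=T_p=T/K$ with respect to $p$ gives
\begin{equation}\label{Zs}
\frac{Z_s}{Z}=-\frac{Z^2\tau_s}{2K}\,k_p .
\end{equation}
The fundamental derivative is $\cG=\tau ZZ_p$ and the Gr\"uneisen coefficient is $\Gamma=\tau Z^2/K$. Hence
\begin{equation}\label{local}
\cG\ge2\Gamma\quad\Longleftrightarrow\quad \frac{Z_p}{Z}\ge\frac2K .
\end{equation}

An \emph{ideal gas} has $p\tau=T$ and $w=w(T)$, with a smooth specific heat $\cc(T)=w'(T)>1$. We always assume that $e\to\infty$ as $T\to\infty$. Then $s=\int\cc\,dT/T-\log p$, $\gamma(T)=\cc/(\cc-1)$, and
\begin{equation}\label{ideal}
K=\cc\, p,\qquad Z^2=\frac{\cc\, p^2}{(\cc-1)T},\qquad 
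\frac{pZ_p}{Z}=1-\frac1{2\cc}-\frac{T\cc'}{2\cc^2(\cc-1)} .
\end{equation}
Such a gas is Bethe--Weyl if and only if $T\cc'<\cc(\cc-1)(2\cc-1)$. It is polytropic if $\cc$ is constant.

\subsection{Wave curves}\label{curves}
A shock or rarefaction moves into a \emph{front state} $U_0=(p_0,s_0)$ and leaves a \emph{back state} $U=(p,\Sigma(p;U_0))$. The gas gains the velocity $\ph(p;U_0)$ in the direction of propagation. For $p\le p_0$ the wave is a rarefaction, and
\[
\Sigma(p;U_0)=s_0,\qquad \ph(p;U_0)=-\int_p^{p_0}\sigma(q,s_0)\,dq .
\]
For $p>p_0$ it is a shock. With $\Delta=p-p_0$ and $\xi=\tau_0-\tau$, the Rankine--Hugoniot relations read
\begin{equation}\label{RH}
w-w_0=\tfrac12\Delta(\tau+\tau_0),\qquad m^2=\Delta/\xi,\qquad \ph(p;U_0)=\Delta/m=m\xi ,
\end{equation}
where $m>0$ is the Lagrangian shock speed. To a shock we attach the numbers
\begin{equation}\label{N}
M_0=\frac m{Z_0},\quad M=\frac mZ,\quad \theta=\frac\Delta K,\qquad
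N_-=1-\frac1{M_0}-\theta,\quad N_+=1-M-\theta ,
\end{equation}
where $Z$ and $K$ are evaluated at the back state. By (B3), $0<\theta<1$. We recall in Lemmas \ref{one} and \ref{der} that $\Sigma$ is well defined, that $M<1<M_0$, and that $\ph(\,\cdot\,;U_0)$ increases strictly from $-\ell(U_0)$ to $\infty$, where
\[
\ell(U_0)=\int_0^{p_0}\sigma(q,s_0)\,dq\in(0,\infty].
\]

Given $p_0$, we shall use the function $G=e+p_0\tau$. It satisfies
\begin{equation}\label{Gmon}
G_p=(p-p_0)\sigma^2,\qquad G_s=(k+p_0)\tau_s .
\end{equation}
So $G$ is strictly increasing in each variable on $\{p\ge p_0\}$. By \eqref{RH}, across a shock with front pressure $p_0$,
\begin{equation}\label{Gshock}
G(U)-G(U_0)=\tfrac12\Delta\xi=\tfrac12\ph(p;U_0)^2 .
\end{equation}

\subsection{Riemann problems and vacuum}
For Riemann data $(U_l,u_l)$, $(U_r,u_r)$ put
\[
\Phi(p)=\ph(p;U_l)+\ph(p;U_r)-(u_l-u_r).
\]
This function increases strictly to $\infty$. If $\Phi(0+)<0$, its zero $p_*$ is the pressure between the outgoing waves. Otherwise two rarefactions enclose a vacuum, and we set $p_*=0$. In both cases
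\begin{equation}\label{test}
\sgn(p_*-q)=-\sgn\Phi(q)\qquad\text{for all }q>0 .
\end{equation}
The outgoing backward wave is a shock if $p_*>p_l$ and a rarefaction if $p_*<p_l$. The same holds for the forward wave with $p_r$ in place of $p_l$.

The states to the left and right of the contact are $U_3=(p_*,s_3)$ and $U_4=(p_*,s_4)$, where $s_3=\Sigma(p_*;U_l)$ and $s_4=\Sigma(p_*;U_r)$. We put
\[
[s]=s_4-s_3 .
\]
By (B2), $[s]$ has the sign of $C-1$, where $C=\tau_4/\tau_3$ is the contact strength used in \cite{cej}. Across a vacuum, $[s]=s_r-s_l$.

\section{Pairwise interactions and summary of results}\label{results}

\subsection{Pairwise interactions}
We use the three groups of \cite{cej}, which cover all cases up to reflection in $x$. The letters $S$, $R$, $J$ stand for shock, rarefaction and contact, and arrows give the direction of motion. Incoming waves have nonzero strength.

\smallskip\noindent
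\emph{Group I (head-on): $\fS\bS$, $\fS\bR$, $\fR\bR$.} The waves have the common front state $U_0$ and the back states $U_l$, $U_r$. Here $u_l-u_r=\ph(p_l;U_0)+\ph(p_r;U_0)$.

\smallskip\noindent
\emph{Group II (with a contact): $\fS J$, $\fR J$.} A forward wave with front state $U_0$ and back state $U_l$ meets a contact between $U_0$ and $U_r=(p_0,s_r)$. Here $u_l-u_r=\ph(p_l;U_0)$.

\smallskip\noindent
\emph{Group III (overtaking): $\bS\bS$, $\bS\bR$, $\bR\bS$.} From left to right the states are $U_l=U_0$, $U_1$ and $U_r=U_2$. Here
\[
u_l-u_r=v:=\ph(p_1;U_0)+\ph(p_2;U_1).
\]

\subsection{Summary of results}
The first three theorems hold in every Bethe--Weyl gas.

\begin{theorem}[Group I]\label{TI}\leavevmode
\begin{itemize}
\item[(i)] The outgoing backward and forward waves have the same types as the incoming backward and forward waves, respectively.
\item[(ii)] In an $\fS\bS$ interaction, let $m_l,m_l'$ be the speeds of the incoming and outgoing forward shocks, and $m_r,m_r'$ those of the backward shocks. Then
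\[
\sgn[s]=\sgn(m_rm_r'-m_lm_l').
\]
\item[(iii)] We have $[s]\ge0$ in all $\fS\bR$ interactions if and only if $m^2\ge Z_0Z$ for all shocks. If the latter inequality is always strict, then so is the former. In $\fR\bR$ interactions, $[s]=0$.
\item[(iv)] A vacuum appears if and only if the interaction is $\fR\bR$ and
\[
\ell(U_l)+\ell(U_r)\le\ell(U_0)<\infty .
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Group II]\label{TII}\leavevmode
\begin{itemize}
\item[(i)] The transmitted (forward) wave has the type of the incoming wave.
\item[(ii)] The reflected (backward) wave obeys
\begin{equation}\label{rule}
(p_*-p_l)(p_l-p_0)(s_0-s_r)\ge0
\end{equation}
in all Group II interactions if and only if $k$ does not decrease across any shock. If $k_p>0$ and $k_s\ge0$, then \eqref{rule} is always strict.
\item[(iii)] In $\fS J$ interactions, $\sgn[s]=\sgn(s_r-s_0)$. In $\fR J$ interactions, $[s]\le s_r-s_0$, with equality unless the reflected wave is a shock.
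\item[(iv)] A vacuum appears if and only if the interaction is $\fR J$ and
\[
2\ell(U_l)+\ell(U_r)\le\ell(U_0)<\infty .
\]
\end{itemize}
\end{theorem}

The strict form of \eqref{rule} is the familiar polytropic rule: a wave entering denser gas reflects a wave of its own type, and a wave entering lighter gas reflects one of the other type.

\begin{theorem}[Group III]\label{TIII}\leavevmode
\begin{itemize}
\item[(i)] In $\bS\bS$ interactions the transmitted (backward) wave is a shock. In the other two cases, fix the incoming shock and its two states. The transmitted wave is a shock when the strength of the incoming rarefaction is below a threshold, and a rarefaction when it is above. The threshold is positive, and in the case $\bR\bS$ it is always attained.
\item[(ii)] The reflected (forward) wave is described as follows.
\begin{itemize}
\item[(a)] $\bS\bS$: Let $m_1$, $m_2$ be the speeds of the leading and trailing shocks. Let $\hat U=(p_2,\Sigma(p_2;U_0))$ and $\bar K=\bar K(U_2,\hat U)$. The reflected wave is a rarefaction if
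\begin{equation}\label{crit}
\frac{m_1}{m_2}+\frac{p_2-p_0}{\bar K}<1 .
\end{equation}
It is absent if equality holds, and it is a shock otherwise.
\item[(b)] $\bS\bR$: For a given shock and a sufficiently weak rarefaction, the reflected wave is a shock if $N_+>0$ and a rarefaction if $N_+<0$.
\item[(c)] $\bR\bS$: No such interaction reflects a rarefaction if and only if $N_-\ge0$ for all shocks. If $N_->0$ for all shocks, the reflected wave is always a shock.
\end{itemize}
\item[(iii)] We have $[s]<0$ in $\bS\bS$ interactions, and $[s]>0$ in $\bS\bR$ and $\bR\bS$ interactions.
\item[(iv)] A vacuum appears if and only if the interaction is $\bS\bR$ and
\[
\ell(U_0)+\ph(p_1;U_0)+2\ell(U_2)\le\ell(U_1)<\infty .
\]
\end{itemize}
\end{theorem}

For a polytropic gas, $\bar K=\gamma p_2/(\gamma-1)$, and \eqref{crit} is a geometric form of the polynomial inequality derived in \cite[Section 10.5]{cej}. The next theorem reduces the question for all strengths to a pointwise condition.

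\begin{theorem}[Von Neumann's condition]\label{TVN}
Consider a Bethe--Weyl gas with
\begin{equation}\label{reg}
k_p>0,\qquad k_s\ge0,\qquad k\ge p/2 .
\end{equation}
The following are equivalent:
\begin{itemize}
\item[(a)] every $\bS\bS$ interaction reflects a rarefaction;
\item[(b)] every $\bR\bS$ interaction reflects a shock;
\item[(c)] $\cG\ge2\Gamma$ at every state.
\end{itemize}
When they hold, $N_\pm>0$ for all shocks. Each of (a) and (b) implies (c) even without \eqref{reg}.
\end{theorem}

\begin{corollary}\label{cor}
For an ideal Bethe--Weyl gas with $\cc'\ge0$, each of (a) and (b) is equivalent to
\begin{equation}\label{cvn}
T\cc'\le\cc(\cc-1)(2\cc-5)\qquad\text{for all }T>0 .
\end{equation}
\end{corollary}

For constant $\cc$, condition \eqref{cvn} is $\gamma\le\frac53$. Example \ref{ex2} shows that the assumption $\cc'\ge0$ cannot be dropped.

Our last result concerns polytropic gases. Put $a=\frac{\gamma-1}{\gamma+1}$ and $\zeta=\frac{\gamma-1}{2\gamma}$. Two transition curves from \cite{cej} are involved.
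\begin{itemize}
\item In $\fR J$ interactions with $f=p_0/p_l>1$ and $c=\tau_r/\tau_0>1$, the outgoing contact vanishes along a graph $f=\mathfrak f(c)$.
\item In $\bS\bR$ interactions with $\gamma<\frac53$, $x=p_1/p_0$ and $y=p_2/p_1$, the reflected wave is a rarefaction exactly below a graph $y=h(x)$.
\end{itemize}
It is left open there whether $\mathfrak f$ has a unique minimum, how this minimum compares with the vacuum threshold $2^{1/\zeta}$, and whether $h$ is decreasing.

\begin{theorem}[Polytropic transition curves]\label{TP}\leavevmode
\begin{itemize}
\item[(i)] For every $\gamma>1$, the function $\mathfrak f$ decreases strictly to a unique minimum and then increases strictly.
\item[(ii)] There is $\gamma_*\in(1,2]$ such that $\min\mathfrak f<2^{1/\zeta}$ for $\gamma<\gamma_*$ and $\min\mathfrak f>2^{1/\zeta}$ for $\gamma>\gamma_*$.
\item[(iii)] If $1<\gamma\le\frac{12}{11}$, then $h(x)>h(1+)$ for all large $x$. In particular $h$ is not decreasing.
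\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{TI}}\label{pI}

\subsection{Part (i)}
We have
\begin{equation}\label{PhiI}
\Phi(p_l)=\big[\ph(p_l;U_r)-\ph(p_l;U_0)\big]-\ph(p_r;U_0).
\end{equation}
By Lemma \ref{nest} the bracket has the sign of $p_0-p_r$, and so does $-\ph(p_r;U_0)$. Hence $\sgn(p_*-p_l)=\sgn(p_r-p_0)$ by \eqref{test}. The claim for the forward wave follows by symmetry.

\begin{remark}
The bound (B3) is the natural limit of this result. Suppose it is relaxed, while $\theta<2$ and the wave curves remain smooth and monotone. For an incoming forward shock, \eqref{dp0} and \eqref{PhiI} give
\[
\del_{p_r}\Phi(p_l)\big|_{p_r=p_0}=\frac{(1+M_0)(\theta M_0-M_0-1)}{m(2-\theta)} .
\]
Suppose that a state with $k<0$ is the back state of shocks with $p_0\to0$ and $M_0\to\infty$. Then $\theta\to p/K>1$ and the derivative becomes positive. A weak rarefaction meeting such a shock is transmitted as a shock.
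\end{remark}

\subsection{Part (ii)}
Abbreviate $A=m_l$, $A'=m_l'$, $B=m_r$, $B'=m_r'$, and let $\alpha,\alpha',\beta,\beta'>0$ be the corresponding velocity jumps. Matching velocities and pressures at the contact gives
\[
\alpha+\beta=\alpha'+\beta',\qquad \alpha A+\beta'B'=\beta B+\alpha'A' .
\]
Therefore
\begin{equation}\label{primes}
\begin{aligned}
(A'+B')\alpha'&=(A+B')\alpha+(B'-B)\beta,\\
(A'+B')\beta'&=(A'-A)\alpha+(A'+B)\beta .
\end{aligned}
\end{equation}
Let $\delta=\tau_4-\tau_3$ and $Q=\bar K(U_3,U_4)-p_*+p_0>0$, so that $G(U_4)-G(U_3)=Q\delta$. Apply \eqref{G2} along the paths $U_0\to U_r\to U_4$ and $U_0\to U_l\to U_3$. Since $\alpha'-\beta=\alpha-\beta'$, we obtain
\[
\delta=\frac\alpha A+\frac{\beta'}{B'}-\frac\beta B-\frac{\alpha'}{A'},\qquad
Q\delta=\beta\alpha'\Big(1+\frac B{A'}\Big)-\alpha\beta'\Big(1+\frac A{B'}\Big).
\]
Put $X=\alpha(A'-A)(A+B')/A$ and $Y=\beta(B'-B)(A'+B)/B$. Substituting \eqref{primes} turns these two equations into
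\begin{align*}
A'B'\delta&=X-Y,\\
(A'+B')A'B'Q\delta&=\alpha\beta(A+B')(A'+B)(B'-A')+\beta BB'Y-\alpha AA'X .
\end{align*}
Multiply the first by $\alpha AA'+\beta BB'$ and add it to the second. The right-hand side becomes
\[
\alpha\beta(A+B')(A'+B)(B'-A')+\beta BB'X-\alpha AA'Y,
\]
which expands to $\alpha\beta A'B'(A^{-1}+B^{-1})(BB'-AA')$. Thus
\[
\big[(A'+B')Q+\alpha AA'+\beta BB'\big]\,\delta=\alpha\beta\Big(\frac1A+\frac1B\Big)(BB'-AA').
\]
This proves (ii).

\subsection{Part (iii)}
In an $\fR\bR$ interaction all states have entropy $s_0$, by (i).

In an $\fS\bR$ interaction, (i) gives $s_3=s_l$ and $p_*>p_r$. For $q\le p_0$ consider the shock of Lemma \ref{fixed}, with front state $(q,s_0)$ and back entropy $s_l$. Let $P(q)\le p_l$ be its back pressure and $\psi(q)$ its velocity jump. Then
\[
\sgn[s]=\sgn\big(p_*-P(p_r)\big)=-\sgn\Phi(P(p_r)).
\]
Now $\Phi(P(p_r))=\Psi(p_r)$, where
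\[
\Psi(q)=-\int_{P(q)}^{p_l}\sigma(z,s_l)\,dz+\psi(q)-\ph(p_l;U_0)+\int_q^{p_0}\sigma(z,s_0)\,dz .
\]
We have $\Psi(p_0)=0$, and \eqref{Pprime} gives
\[
2m\Psi'=(1+M)^2P'-(1+M_0)^2=\frac{2(1+M_0)}{1-M}\,(MM_0-1).
\]
Since $MM_0=m^2/(Z_0Z)$, integration over $[p_r,p_0]$ proves sufficiency, in both the weak and the strict form. If $m^2<Z_0Z$ for some shock, take it as the incoming shock and let $p_r$ be close to $p_0$. Then $\Psi(p_r)>0$, so $[s]<0$.

\subsection{Part (iv)}
If one incoming wave is a shock, then $p_*>0$ by (i). In the case $\fR\bR$ there is no vacuum if $\ell(U_0)=\infty$, since $\ell(U_l)$ is then infinite too. Otherwise
\[
\Phi(0+)=2\big(\ell(U_0)-\ell(U_l)-\ell(U_r)\big).
\]
This completes the proof of Theorem \ref{TI}.

\section{Proof of Theorem \ref{TII}}\label{pII}

\subsection{Part (i)}
Both terms of $\Phi(p_0)=\ph(p_0;U_l)-\ph(p_l;U_0)$ have the sign of $p_0-p_l$. Hence $\sgn(p_*-p_0)=\sgn(p_l-p_0)$.

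\subsection{Part (ii)}
Here $\Phi(p_l)=\ph(p_l;(p_0,s_r))-\ph(p_l;(p_0,s_0))$. By \eqref{test}, the rule \eqref{rule} holds for all interactions if and only if $s_0\mapsto\ph(p;(p_0,s_0))$ is nondecreasing for $p>p_0$ and nonincreasing for $p<p_0$.

By \eqref{ds0}, the first property is equivalent to $k\ge k_0$ across all shocks. Across weak shocks $k-k_0=k_p\Delta+O(\Delta^2)$, so the first property implies $k_p\ge0$. Then $\sigma_s\ge0$ by \eqref{Zs}, which gives the second property. If $k_p>0$ and $k_s\ge0$, both monotonicities are strict.

\subsection{Part (iii)}
In an $\fR J$ interaction, $s_4=s_r$ by (i). Also $s_3\ge s_l=s_0$, with equality unless the reflected wave is a shock.

Now consider an $\fS J$ interaction. Then $p_*>p_0$ and
\begin{equation}\label{velII}
0<\ph(p_*;U_r)=\ph(p_l;U_0)-\ph(p_*;U_l).
\end{equation}
Both $U_0$ and $U_r$ have pressure $p_0$, so \eqref{Gshock} gives
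\begin{equation}\label{GII}
G(U_4)-G(U_l)=\big[G(U_r)-G(U_0)\big]+\tfrac12\big[\ph(p_*;U_r)^2-\ph(p_l;U_0)^2\big].
\end{equation}
The first bracket has the sign of $s_r-s_0$. By \eqref{velII}, the second has the sign of $p_l-p_*$. We use the monotonicity of $\Sigma$ from Lemma \ref{der}.

\emph{Case $s_r<s_0$.} If $p_*\le p_l$, then $s_4=\Sigma(p_*;U_r)<\Sigma(p_l;U_0)=s_l=s_3$. If $p_*>p_l$, then $G(U_4)<G(U_l)$ by \eqref{GII}, and \eqref{Gmon} forces $s_4<s_l<s_3$.

\emph{Case $s_r>s_0$.} If $p_*\ge p_l$, then $s_4>\Sigma(p_*;U_0)\ge\Sigma(p_*;U_l)=s_3$, using Lemma \ref{two}. If $p_*<p_l$, then $G(U_4)>G(U_l)$, and \eqref{Gmon} forces $s_4>s_l=s_3$.

\subsection{Part (iv)}
An incoming shock gives $p_*>p_0$. For an incoming rarefaction there is no vacuum if $\ell(U_0)=\infty$, and otherwise $\Phi(0+)=\ell(U_0)-2\ell(U_l)-\ell(U_r)$. This completes the proof of Theorem \ref{TII}.

\section{Proof of Theorem \ref{TIII}}\label{pIII}

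In this section $\Phi(p)=\ph(p;U_0)+\ph(p;U_2)-v$.

\subsection{Part (i)}
The sign of $p_*-p_0$ is that of
\[
-\Phi(p_0)=\ph(p_1;U_0)+\ph(p_2;U_1)-\ph(p_0;U_2).
\]
For $\bS\bS$, all three contributions are positive.

For $\bS\bR$, fix $U_0$ and $U_1$. The expression is positive at $p_2=p_1$. It decreases strictly as $p_2$ decreases, by Lemma \ref{nest} applied along the isentrope through $U_1$.

For $\bR\bS$, fix $U_1$ and $U_2$. The expression is positive at $p_0=p_1$. Since $\ph(p_1;U_0)=-\int_{p_1}^{p_0}\sigma(q,s_1)\,dq$, it decreases strictly to $-\infty$ as $p_0$ increases.

\subsection{Part (ii)}
The sign of $p_*-p_2$ is that of
\[
D:=-\Phi(p_2)=v-\ph(p_2;U_0).
\]
Statement (a) is therefore the identity \eqref{defect} of Lemma \ref{two}.

For (b), regard $D$ as a function of $p_2\le p_1$. It vanishes at $p_2=p_1$, and by \eqref{dp} its derivative there is $-(1-M)N_+/(m(2-\theta))$. So $D$ has the sign of $N_+$ for $p_2$ slightly below $p_1$.

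For (c), let
\[
V(q)=\ph(p_2;(q,s_0))-\int_q^{p_0}\sigma(z,s_0)\,dz,\qquad p_1\le q\le p_0 .
\]
Then $D=V(p_1)-V(p_0)$, and $V$ is constant for $q\ge p_2$. By \eqref{dp0},
\[
D=\int_{p_1}^{\min(p_0,p_2)}\frac{(M_0-1)\,N_-}{Z_0\,(2-\theta)}\,dq ,
\]
where the integrand refers to the shock with front state $(q,s_0)$ and back pressure $p_2$. This proves sufficiency, in both forms. If some shock has $N_-<0$, take it as the incoming shock and let $p_0$ be close to $p_1$. Then $D<0$.

\subsection{Part (iii)}
\emph{The case $\bS\bS$.} If $p_*\ge p_2$, two applications of Lemma \ref{two} give
\[
s_4=\Sigma(p_*;U_2)\le\Sigma(p_*;U_1)<\Sigma(p_*;U_0)=s_3 .
\]
If $p_*<p_2$, then $s_4=s_2$ and $\ph(p_*;U_0)=v-\ph(p_*;U_2)>v$. By \eqref{Gshock}, and by \eqref{G2} with $\mu<1$,
\[
G(U_3)-G(U_0)>\tfrac12v^2>G(U_2)-G(U_0).
\]
Since $p_0<p_*<p_2$, \eqref{Gmon} forces $s_3>s_2=s_4$.

\emph{The case $\bS\bR$.} Here $\Phi(p_1)=\ph(p_1;U_2)-\ph(p_2;U_1)>0$, so $p_*<p_1$. Hence $s_3<\Sigma(p_1;U_0)=s_1=s_2\le s_4$.

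\emph{The case $\bR\bS$.} Since $s_4\ge s_2$, it suffices to show that $s_3<s_2$. Suppose that $s_3\ge s_2$. Then $s_3>s_0$, so $p_*>p_0$. Apply Lemma \ref{fixed} to the shock from $U_0$ to $U_3$. Since $\Sigma(p_2;U_1)=s_2\le s_3$, we have
\[
p_2\le P(p_1)<P(p_0)=p_* .
\]
The function $\tilde V(q)=\psi(q)-\int_q^{p_0}\sigma(z,s_0)\,dz$ satisfies, by \eqref{Pprime},
\[
2m\tilde V'=(1+M^2)P'-(M_0-1)^2>(M_0^2-1)-(M_0-1)^2>0 .
\]
Therefore $\ph(p_*;U_0)=\tilde V(p_0)>\tilde V(p_1)\ge v$. Also $\ph(p_*;U_2)>0$, because $p_*>p_2$. Together these give $\Phi(p_*)>0$, a contradiction.

\subsection{Part (iv)}
We have $\Phi(0+)=-\ell(U_0)-\ell(U_2)-v$. In the cases $\bS\bS$ and $\bR\bS$, $v>-\ell(U_0)$, so there is no vacuum. In the case $\bS\bR$ there is none if $\ell(U_1)=\infty$. Otherwise $v=\ph(p_1;U_0)-\ell(U_1)+\ell(U_2)$, which gives the stated condition. This completes the proof of Theorem \ref{TIII}.

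\section{Proof of Theorem \ref{TVN}, and examples}\label{pvn}

\subsection{Necessity of $\cG\ge2\Gamma$}
By Lemma \ref{one}, weak shocks satisfy
\begin{equation}\label{weak}
N_-=\frac\Delta2\Big(\frac{Z_p}{Z}-\frac2K\Big)+O(\Delta^2).
\end{equation}
If (c) fails, then by \eqref{local} some shock has $N_-<0$, and (b) fails by Theorem \ref{TIII}(ii)(c). Let this shock have front state $U_0$ and back pressure $p_2$, and consider $\bS\bS$ interactions with $p_1\downarrow p_0$. The left side of \eqref{crit} tends to $1-N_->1$, so (a) fails as well.

\subsection{Sufficiency}
Assume \eqref{reg} and (c). We first prove that $N_\pm>0$. Fix a front state, and let a prime denote differentiation with respect to $p$ along its shock curve. From \eqref{D1}, \eqref{D2}, and $m=\Delta/\ph$, $\theta=\Delta/K$, we find
\[
m^2\tau_ss'=\frac{\theta(1-M^2)}{2-\theta},\qquad \frac{m'}m=\frac{1-M^2}{\Delta(2-\theta)},\qquad
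\frac{(1-\theta)'}{1-\theta}=-\frac1K+\frac{\theta k'}{K(1-\theta)} ,
\]
where $k'=k_p+k_ss'>0$.

\emph{Step 1: $N_+>0$.} The function $Y=\log\big((1-\theta)Z/m\big)$ has the sign of $N_+$, and $Y(p_0+)=0$. Using \eqref{Zs},
\begin{align*}
Y'={}&\Big(\frac{Z_p}Z-\frac2K\Big)+\frac{M^2-(1-\theta)^2}{\Delta(2-\theta)}+\frac{\theta k_ss'}{K(1-\theta)}\\
&+\frac{\theta k_p}{K}\Big[\frac1{1-\theta}-\frac{1-M^2}{2M^2(2-\theta)}\Big].
\end{align*}
Suppose that $Y\le0$ at some point, that is, $M\ge1-\theta$. The first three terms are then nonnegative. The bracket is at least
\[
\frac1{1-\theta}-\frac{\theta}{2(1-\theta)^2}=\frac{2-3\theta}{2(1-\theta)^2},
\]
which is positive because $\theta<p/K\le\frac23$. So $Y'>0$ wherever $Y\le0$. If $Y(\bar p)\le0$ for some $\bar p>p_0$, then $Y$ would be negative and strictly increasing on $(p_0,\bar p)$. This contradicts $Y(p_0+)=0$.

\emph{Step 2: $N_->0$.} The function $X=\log\big((1-\theta)m/Z_0\big)$ has the sign of $N_-$, and $X(p_0+)=0$. By Step 1,
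\[
X'=\frac{(1-\theta)^2-M^2}{\Delta(2-\theta)}+\frac{\theta k'}{K(1-\theta)}>0 .
\]
Hence $N_->0$, and (b) follows from Theorem \ref{TIII}(ii)(c).

\emph{Step 3: two shocks.} Put $\Delta_1=p_1-p_0$ and $\Delta_2=p_2-p_1$. We use $N_+>0$ for the leading shock and $N_->0$ for the trailing shock:
\[
\frac{m_1}{m_2}=\frac{m_1}{Z_1}\cdot\frac{Z_1}{m_2}
<\Big(1-\frac{\Delta_1}{K_1}\Big)\Big(1-\frac{\Delta_2}{K_2}\Big)
=1-\frac{\Delta_2}{K_2}-\frac{\Delta_1}{K_2}\cdot\frac{K_2-\Delta_2}{K_1}.
\]
Since $k_2\ge k_1$, we have $K_2-\Delta_2\ge K_1$. By Lemma \ref{two}, $\hat U$ has larger entropy than $U_2$, so $k_s\ge0$ gives $\bar K\ge K_2$. Therefore $m_1/m_2<1-(\Delta_1+\Delta_2)/\bar K$. This is \eqref{crit}, and (a) follows. Theorem \ref{TVN} is proved.

\subsection{Ideal gases}
By \eqref{local} and \eqref{ideal}, condition (c) is the same as \eqref{cvn}. If $\cc'\ge0$, then
\[
k_p=\cc-1+T\cc'/\cc>0,\qquad k_s=pT\cc'/\cc\ge0 .
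\]
Moreover \eqref{cvn} then forces $\cc\ge\frac52$, so $k\ge\frac32p$. This proves Corollary \ref{cor}.

\begin{example}[Vibrating molecules]\label{ex1}
Let $\cc=\cc_0+\sum_{j=1}^nE(T_j/T)$, where $E(z)=z^2/\sinh^2z$ is Einstein's function and $T_j>0$. Since $z\coth z-1\le z^2/3$ and $\sinh^2z\ge z^4/3$,
\[
0<-zE'(z)=2E(z)(z\coth z-1)\le2 .
\]
Thus $0<T\cc'\le2n$. If $\cc_0\ge\frac72$ and $n\le8$, then \eqref{cvn} holds, and overtaking shocks always reflect a rarefaction. This includes diatomic gases.

If $\cc_0=\frac52$ and $n=1$, the gas is Bethe--Weyl and $\gamma(T)<\frac53$ for all $T$. However, $T\cc'/(\cc-\frac52)\to\infty$ as $T\downarrow0$. So \eqref{cvn} fails, and some overtaking shocks reflect a shock.
\end{example}

The next two examples use the following observation. Fix an ideal gas on $\{T\le1\}$ and a shock in it with back temperature $1$. Continue $\cc$ to $[1,1+\eta]$, with bounds independent of $\eta$. The Hugoniot relation reads
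\[
2\big(w(T)-w(T_0)\big)=(p-p_0)\big(T/p+T_0/p_0\big),
\]
and its right side is strictly increasing in $p$. Hence, as $\eta\downarrow0$, the shock with the same front state and back temperature $1+\eta$ has $p$, $\tau$ and $m$ converging to their original values. By contrast, its $K$ and $Z$ are computed with $\cc(1+\eta)$. Below we first fix a small $\varepsilon=\Delta/p$ for the original shock and then take $\eta$ small.

\begin{example}[Monotonicity is needed in Corollary \ref{cor}]\label{ex2}
Let $\cc$ solve
\[
T\cc'=\vartheta(T)\,\cc(\cc-1)(2\cc-5),\qquad \cc(1)=3 .
\]
Here $\vartheta\le1$ is smooth, equals $1$ on $(0,1]$, vanishes on $[1+\eta,\infty)$, and is chosen so that $\cc(1+\eta)=\frac{11}4$. For small $\eta$ we have $\frac52<\cc<4$, and \eqref{cvn} holds. The original shock has $N_-=O(\varepsilon^2)$ by \eqref{weak}. For the modified shock, $\theta$ tends to $\frac4{11}\varepsilon$ instead of $\frac13\varepsilon$, so $N_-<0$. As in the proof of necessity, both (a) and (b) fail.
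\end{example}

\begin{example}[The other polytropic laws are not universal]\label{ex3}
Let $\cc$ be nonincreasing, with $\cc=4$ for $T\le1$ and $\cc=3$ for $T\ge1+\eta$. This gas is Bethe--Weyl. By \eqref{ideal}, the modified shock satisfies, as $\eta\downarrow0$,
\[
\frac k{k_0}\to\frac23+O(\varepsilon),\qquad \frac{m^2}{Z_0Z}\to\sqrt{\frac89}+O(\varepsilon).
\]
Hence \eqref{rule} fails for some interaction, and some $\fS\bR$ interaction has $[s]<0$.

Next let this shock arrive from the right in an $\fS\bS$ interaction, and let $p_l\downarrow p_0$. Then $m_rm_r'-m_lm_l'\to m^2-Z_0Z<0$. So $[s]<0$ although $p_r>p_l$. Each of these three outcomes is impossible in a polytropic gas, by \cite[Theorems 3.2 and 3.3]{cej}.
\end{example}

\section{Proof of Theorem \ref{TP}}\label{ppoly}

For $B>1$ put
\[
W=\sqrt{\frac{B(1+aB)}{B+a}},\qquad \chi=\frac{a(B-1)}{\sqrt{(1+a)(B+a)}},\qquad n=WB^{-\zeta}.
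\]
By \cite[Section 5.6]{cej},
\[
\mathfrak f(c)^\zeta=\Upsilon(B):=\frac{W-1+\chi}{n-1}=B^\zeta+\frac{B^\zeta-1+\chi}{n-1},
\qquad\text{where } c=n(B)^2 .
\]
Let $t=\log B$, and let a dot denote $d/dt$. Then
\begin{equation}\label{omega}
\frac{\dot W}W=\frac{a(1+2aB+B^2)}{2(B+a)(1+aB)}<\frac12,\qquad
\frac{\dot n}n=\frac{\zeta(1-a)(B-1)^2}{2(B+a)(1+aB)} .
\end{equation}
In particular $W$ and $n$ increase strictly from $1$ to $\infty$.

\subsection{Part (i)}
We use a monotonicity argument of l'H\^opital type. The quotient of derivatives is
\[
\rho:=\frac{\dot W+\dot\chi}{\dot n}=\frac{1+a}{1-a}\,\frac{B^\zeta}{(B-1)^2}
\bigg[1+2aB+B^2+(B+2a+1)\sqrt{\frac{B(1+aB)}{1+a}}\,\bigg].
\]
Sums, products and positive powers of log-convex functions are log-convex, so the bracket is log-convex in $t$. The factor $(e^t-1)^{-2}$ is strictly log-convex. Hence $\rho$ is strictly convex in $t$. It tends to $\infty$ at both ends of $(0,\infty)$, so it first decreases and then increases.

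The derivative $\dot\Upsilon$ has the sign of $L=(n-1)\rho-(W-1+\chi)$, and $\dot L=(n-1)\dot\rho$. As $t\downarrow0$ we have $n-1=O(t^3)$ and $\rho=O(t^{-2})$, so $L(0+)=0$. Thus $L$ first decreases from $0$ and then increases. It must become positive, since $\Upsilon\ge B^\zeta\to\infty$. So $\dot\Upsilon$ changes sign exactly once, from negative to positive.

\subsection{Part (ii)}
We use $W\in(1,\infty)$ as the parameter, and show that $\Upsilon$ increases strictly with $a$ at fixed $W$. Put $r=\zeta t$. By \eqref{omega} and the identity $(q+a)(1+aq)=a(q-1)^2+(1+a)^2q$,
\[
\log W=\int_0^r\bigg(1+\frac{1-a}{2a+2(1+a)^2q/(q-1)^2}\bigg)\bigg|_{q=e^{z/\zeta}}\,dz .
\]
Since $\zeta=a/(1+a)$, the integrand decreases strictly with $a$ at fixed $z$. So at fixed $W$, the number $r$ increases strictly with $a$. On the other hand, $W^2=(1+aB)/(1+a/B)$ increases with both $a$ and $B$, so $t$ decreases. It follows that
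\[
\chi^2=(W^2-1)\,r\,\frac{\tanh(t/2)}t
\]
increases, and therefore $\Upsilon=(W-1+\chi)/(We^{-r}-1)$ increases strictly. Consequently $\min\Upsilon$ is a strictly increasing function of $\gamma$.

At fixed $W$ we have $aB\le W^2$. So as $a\downarrow0$ we get $r\to0$, $\chi\to0$ and $\Upsilon\to1$. For $\gamma\ge2$ we have $\zeta\ge\frac14$, and \eqref{omega} gives $n<B^{1/2-\zeta}\le B^\zeta$. Then $\Upsilon>B^\zeta+1>2$. This proves (ii).

\subsection{Part (iii)}
We recall two facts from \cite[Proposition 7.1]{cej} and its proof. First,
\[
h(1+)^\zeta=\frac3{4(1-a)}=\frac38(\gamma+1).
\]
Second, for $1/x<y<1$, the inequality $y<h(x)$ is equivalent to
\[
H(x,y):=\chi(xy)-\chi(x)+(1-y^\zeta)W(x)>0 .
\]
Let $\bar y=(1-\sqrt\zeta)^{1/\zeta}$. As $x\to\infty$ we have $\chi(x)\sim\sqrt{a\zeta x}$ and $W(x)\sim\sqrt{ax}$. Hence
\[
\frac{H(x,\bar y)}{\sqrt{ax}}\to\sqrt\zeta\,(\sqrt{\bar y}-1)+\sqrt\zeta>0,
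\]
so $h(x)>\bar y$ for large $x$. If $\gamma\le\frac{12}{11}$, then $\zeta\le\frac1{24}$ and
\[
\bar y^{\,\zeta}\ge1-\tfrac1{\sqrt{24}}>0.79>\tfrac{69}{88}\ge h(1+)^\zeta .
\]
This completes the proof of Theorem \ref{TP}.

\section{Properties of the auxiliary functions}\label{aux}

This section uses only (B1)--(B4) and the definitions of Section \ref{setup}.

\subsection{A single shock}
The existence and monotonicity statements in the first two lemmas are classical \cite{be,we,mp}. We include proofs because we need the formulas.

\begin{lemma}\label{one}
For each $U_0$ and $p>p_0$, the first equation in \eqref{RH} has a unique solution $s=\Sigma(p;U_0)$. It is smooth up to $p=p_0$, and
\[
s>s_0,\qquad \xi>0,\qquad Z_0<m<Z,\qquad m=Z_0+\tfrac12Z_p(U_0)\Delta+O(\Delta^2).
\]
\end{lemma}

\begin{proof}
The function $s\mapsto w-w_0-\frac12\Delta(\tau+\tau_0)$ has derivative $(K-\frac12\Delta)\tau_s\ge\frac12p\,\tau_s>0$. It is negative at $s_0$ because $\tau_{pp}>0$, and it tends to $\infty$ by (B4). This gives existence, uniqueness and $s>s_0$. Smoothness follows from the implicit function theorem.

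Let $\bar K=\bar K((p,s_0),U)$. Compute $w-w_0$ along the isentrope $s_0$ and then along the isobar $p$:
\[
w-w_0=\Delta\tau_0-\int_{p_0}^p(p-q)\sigma(q,s_0)^2dq+\bar K\Big(\int_{p_0}^p\sigma(q,s_0)^2dq-\xi\Big).
\]
By \eqref{RH} the left side equals $\Delta\tau_0-\frac12\Delta\xi$. Hence
\[
\big(\bar K-\tfrac12\Delta\big)\xi=\int_{p_0}^p(\bar K-p+q)\,\sigma(q,s_0)^2\,dq .
\]
Going first along the isobar $p_0$ and then along the isentrope $s$ gives, with $\bar K_0=\bar K(U_0,(p_0,s))$,
\[
\big(\bar K_0+\tfrac12\Delta\big)\xi=\int_{p_0}^p(\bar K_0+q-p_0)\,\sigma(q,s)^2\,dq .
\]
So $m^{-2}=\xi/\Delta$ is a mean of $\sigma^2$, with positive weights, over each of the two isentropes. Since $\sigma_p<0$, we get $\xi>0$ and $Z_0<m<Z$. The weights are constant up to a factor $1+O(\Delta)$, which gives the expansion of $m$.
\end{proof}

\begin{lemma}\label{der}
For $p>p_0$, the function $\Sigma(p;(p_0,s_0))$ increases strictly with $p$ and with $s_0$, and decreases strictly with $p_0$. Moreover
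\begin{align}
\del_p\ph&=\frac1Z+\frac{(1-M)N_+}{m(2-\theta)},\label{dp}\\
\del_{p_0}\ph&=\frac1{2m}\Big[\frac{\theta(M_0^2-1)}{2-\theta}-1-M_0^2\Big]
=-\frac1{Z_0}-\frac{(M_0-1)N_-}{Z_0(2-\theta)}<0,\label{dp0}\\
\del_{s_0}\ph&=\frac{m\,\tau_s(U_0)}{2K-\Delta}\,(k-k_0).\label{ds0}
\end{align}
The function $\ph(\,\cdot\,;U_0)$ is continuous and increases strictly from $-\ell(U_0)$ to $\infty$.
\end{lemma}

\begin{proof}
Write $\lambda=\tau_s(U)\,ds$ and $\lambda_0=\tau_s(U_0)\,ds_0$. Then $d\tau=\lambda-\sigma^2dp$ and $dw=K\lambda+\tau\,dp$, and likewise at $U_0$. Differentiating the Hugoniot relation and $\ph^2=\Delta\xi$ gives
\begin{align}
(2K-\Delta)\lambda-(2K_0+\Delta)\lambda_0&=\xi\big[(1-M^2)\,dp-(M_0^2-1)\,dp_0\big],\label{D1}\\
2m\,d\ph&=(1+M^2)\,dp-(1+M_0^2)\,dp_0-m^2(\lambda-\lambda_0).\label{D2}
\end{align}
The monotonicity of $\Sigma$ follows from \eqref{D1}. Eliminating $\lambda$, and using $m^2\xi=\Delta$, yields \eqref{dp}--\eqref{ds0}. The sign in \eqref{dp0} follows from $\theta<1$.

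Along the shock curve both $p$ and $s$ increase, so $\ph$ increases by \eqref{Gmon} and \eqref{Gshock}. Finally, $\frac12\ph^2\ge e(p,s_0)-G(U_0)$, which tends to $\infty$ by (B4).
\end{proof}

\begin{lemma}\label{fixed}
Let a shock have front state $(p_0,s_0)$ and back state $(\bar p,\bar s)$. For each $q\in(0,p_0]$ there is a unique shock with front state $(q,s_0)$ and back entropy $\bar s$. Its back pressure $P(q)$ and velocity jump $\psi(q)$ are smooth, and
\begin{equation}\label{Pprime}
P'=\frac{M_0^2-1}{1-M^2}>0,\qquad 2m\psi'=(1+M^2)P'-(1+M_0^2).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{der}, $\Sigma(p;(q,s_0))$ increases strictly from $s_0$ at $p=q$ to a value at least $\bar s$ at $p=\bar p$. Now use the implicit function theorem, and put $\lambda=\lambda_0=0$ in \eqref{D1} and \eqref{D2}.
\end{proof}

\subsection{Two successive shocks}
The inequality $\Sigma(p_2;U_0)>s_2$ in the next lemma is the theorem of Henderson and Menikoff \cite{hm}.

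\begin{lemma}\label{two}
Let $U_0\to U_1\to U_2$ be successive shocks, with speeds $m_1,m_2$ and velocity jumps $\alpha,\beta$. Put
\[
\mu=\frac{m_1}{m_2},\qquad \hat U=(p_2,\Sigma(p_2;U_0)),\qquad \bar K=\bar K(U_2,\hat U),\qquad \Theta=\frac{p_2-p_0}{\bar K}.
\]
Then $\mu<1$, $\Sigma(p_2;U_0)>s_2$, and $\ph(p_2;U_0)>\beta$. Moreover, with $G=e+p_0\tau$,
\begin{align}
G(U_2)-G(U_0)&=\tfrac12\alpha^2+\tfrac12\beta^2+\mu\alpha\beta,\label{G2}\\
\ph(p_2;U_0)^2-(\alpha+\beta)^2&=\frac{2\alpha\beta(1-\mu)}{\mu(2-\Theta)}\,(1-\mu-\Theta).\label{defect}
\end{align}
\end{lemma}

\begin{proof}
Lemma \ref{one} gives $m_1<Z_1<m_2$, so $\mu<1$. Apply \eqref{Gshock} to each shock, with its own front pressure. Changing the reference pressure of the second shock from $p_1$ to $p_0$ adds $(p_1-p_0)(\tau_1-\tau_2)=\mu\alpha\beta$. This proves \eqref{G2}.

Let $\Delta=p_2-p_0=\alpha m_1+\beta m_2$, $\delta=\tau(\hat U)-\tau_2$ and $\hat v=\ph(p_2;U_0)$. We compute $\hat v^2$ in two ways. By \eqref{RH},
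\begin{equation}\label{way1}
\hat v^2=\Delta\Big(\frac\alpha{m_1}+\frac\beta{m_2}-\delta\Big)
=\alpha^2+\beta^2+\Big(\mu+\frac1\mu\Big)\alpha\beta-\Delta\delta .
\end{equation}
By \eqref{Gshock}, \eqref{G2}, and $G(\hat U)-G(U_2)=(\bar K-\Delta)\delta$,
\begin{equation}\label{way2}
\hat v^2=\alpha^2+\beta^2+2\mu\alpha\beta+2(\bar K-\Delta)\delta .
\end{equation}
Subtracting gives $(2\bar K-\Delta)\delta=(\mu^{-1}-\mu)\alpha\beta$. Since $\bar K\ge p_2>\Delta$, we get $\delta>0$, that is, $\Sigma(p_2;U_0)>s_2$. Then $\hat v>\beta$ by \eqref{way2}. Finally, inserting $\delta$ in \eqref{way1},
\[
\hat v^2-(\alpha+\beta)^2=\frac{\alpha\beta(1-\mu)}{\mu}\Big[1-\mu-\frac{\Theta(1+\mu)}{2-\Theta}\Big],
\]
which is \eqref{defect}.
\end{proof}

\subsection{Comparison of wave curves}

\begin{lemma}\label{nest}
Let a shock or rarefaction have front state $U_0$ and back state $U_1$. Then, for every $p>0$,
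\[
\sgn\big(\ph(p;U_0)-\ph(p;U_1)\big)=\sgn(p_1-p_0).
\]
\end{lemma}

\begin{proof}
If $p$ lies in the closed interval between $p_0$ and $p_1$, the claim follows from the signs of the two terms. If $p$ lies above this interval, it follows from Lemma \ref{two} for a shock and from \eqref{dp0} for a rarefaction. If $p$ lies below it and the wave is a rarefaction, the difference equals $-\int_{p_1}^{p_0}\sigma(q,s_0)\,dq<0$.

It remains to treat $p<p_0<p_1$. Write $\sigma_i(q)=\sigma(q,s_i)$ and $d(q)=\tau(q,s_1)-\tau(q,s_0)>0$. Then $d'=\sigma_0^2-\sigma_1^2$, so
\[
\sigma_1-\sigma_0\ge\frac{\sigma_1^2-\sigma_0^2}{2\sigma_1}=-\frac{d'}{2\sigma_1}.
\]
Since $1/\sigma_1$ is increasing and $d>0$, integration by parts gives
\[
\int_p^{p_0}(\sigma_1-\sigma_0)\,dq\ge-\frac{d(p_0)}{2\sigma_1(p_0)} .
\]
Because $\tau_1<\tau_0$, we also have
\[
d(p_0)<\tau(p_0,s_1)-\tau_1=\int_{p_0}^{p_1}\sigma_1^2\,dq\le\sigma_1(p_0)\int_{p_0}^{p_1}\sigma_1\,dq .
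\]
Therefore
\[
\ph(p;U_0)-\ph(p;U_1)=\int_p^{p_0}(\sigma_1-\sigma_0)\,dq+\int_{p_0}^{p_1}\sigma_1\,dq
>\frac12\int_{p_0}^{p_1}\sigma_1\,dq>0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{be} H.~A. Bethe, \emph{The theory of shock waves for an arbitrary equation of state}, Office of Scientific Research and Development, Report No.~545, 1942.

\bibitem{ch} T. Chang and L. Hsiao, \emph{The Riemann problem and interaction of waves in gas dynamics}, Pitman Monographs and Surveys in Pure and Applied Mathematics 41, Longman, Harlow, 1989.

\bibitem{cej} G. Chen, E.~E. Endres and H.~K. Jenssen, \emph{Pairwise wave interactions in ideal polytropic gases}, Arch. Ration. Mech. Anal. \textbf{204} (2012), 787--836; arXiv:1105.0230.

\bibitem{cr} E.~D. Conway and S.~I. Rosencrans, \emph{The Riemann problem in gasdynamics}, Electron. J. Differential Equations \textbf{2009}, No.~123, 1--7.

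\bibitem{cf} R. Courant and K.~O. Friedrichs, \emph{Supersonic flow and shock waves}, Interscience, New York, 1948.

\bibitem{hm} L.~F. Henderson and R. Menikoff, \emph{Triple-shock entropy theorem and its consequences}, J. Fluid Mech. \textbf{366} (1998), 179--210.

\bibitem{ll} L.~D. Landau and E.~M. Lifshitz, \emph{Fluid mechanics}, 2nd ed., Pergamon Press, Oxford, 1987.

\bibitem{mp} R. Menikoff and B.~J. Plohr, \emph{The Riemann problem for fluid flow of real materials}, Rev. Modern Phys. \textbf{61} (1989), 75--130.

\bibitem{vn} J. von Neumann, \emph{Collected works, Vol.~VI}, Macmillan, New York, 1963.

\bibitem{sm} R.~G. Smith, \emph{The Riemann problem in gas dynamics}, Trans. Amer. Math. Soc. \textbf{249} (1979), 1--50.

\bibitem{we} H. Weyl, \emph{Shock waves in arbitrary fluids}, Comm. Pure Appl. Math. \textbf{2} (1949), 103--122.

\end{thebibliography}

\end{document}
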